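\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uC}{\underline{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
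\newcommand{\bK}{\mathbf{K}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\SP}{\overline{SP}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\DK}{DK}

\title{An equivariant B\"odigheimer--Cohen--Taylor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"odigheimer, Cohen and Taylor showed that the homology of the unordered configuration spaces $C_m(M)$ depends only on the homology and dimension of $M$, if that dimension is odd or the coefficient field has characteristic $2$. We prove a version of this in $RO(G)$-graded Bredon homology, for every finite group $G$ and every coefficient ring. The Bredon cochain complex of $C_m(M)$ is a twisted symmetric power of the chain complex formed by the fixed sets of the one-point compactification of $M$. This requires the bound $\dim M^H+1\le p(\dim M^K+1)$ for $p$-subgroups $H<K$ of index $p$, and we show that the bound is optimal for $\FF_2$ coefficients. In even dimensions we give a similar model which also uses the cup product. We deduce product formulas, Bredon homological stability for a class of closed $G$-manifolds, and a duality between configuration spaces and equivariant Eilenberg--MacLane spaces.
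\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C_m(M)$ be the space of $m$-element subsets of a manifold $M$. Homological stability describes the homology of $C_m(M)$ when $m$ is large compared to the degree. A theorem of B\"odigheimer, Cohen and Taylor \cite{BCT} describes it for all $m$ and in all degrees, by reducing to Euclidean space. To state it we need labels. For a vector space $L$ with one-point compactification $S^L$, put
\[
C_m(M;L)=\Conf_m(M)_+\wedge_{\Sigma_m}(S^L)^{\wedge m},
\]
where $\Conf_m(M)$ is the ordered configuration space. Thus $C_m(M;0)=C_m(M)_+$. A bullet in place of $m$ will denote the whole sequence, graded by the number of points.

\begin{theorem}[B\"odigheimer--Cohen--Taylor]\label{thm:BCT}
Let $M$ be a $d$-manifold with Betti numbers $b_i$ over a field $k$. If $d$ is odd or $k$ has characteristic $2$, then
\[
H_*(C_\bullet(M);k)\cong\bigotimes_{i=0}^d\tH_*\big(C_\bullet(\RR^{d-i};\RR^i);k\big)^{\otimes b_i}.
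\]
\end{theorem}

\subsection{Statement of main results}

When a finite group $G$ acts on $M$, the natural invariant of $C_m(M)$ is its Bredon homology. Belmont, Quigley and Vogeli \cite{BQV} proved, for abelian $G$ and suitable open $M$, that each Bredon homology group of $\bigsqcup_m C_m(M)$ is finitely generated over a ring of stabilization maps. They also point out how little is known about the groups themselves. We identify the chain complexes which compute these groups, for all finite $G$ and all $m$, and at the prime $2$ we find the exact range in which an analogue of Theorem \ref{thm:BCT} holds.

Fix a commutative ring $R$. For a pointed $G$-CW complex $Y$, let $R[Y]$ be the reduced cellular chain complex, regarded as a complex of $RG$-modules. Its chain homotopy type determines the $RO(G)$-graded Bredon homology and cohomology of $Y$ with coefficients in the constant Mackey functor $\uR$. Our input will be the complex of coefficient systems
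\[
\uC(Y)\colon G/H\longmapsto R[Y^H],
\]
where $Y=M^+$ is the one-point compactification of $M$.

We say that $M$ has \emph{type $V$}, for a representation $V$, if every component of $M^H$ has dimension $\dim V^H$ for every $H\le G$. Unless $2=0$ in $R$, we also ask that $M$ and $V$ have invariant orientations. The dimension condition holds whenever the fixed sets are nonempty and connected, as they are in \cite{BQV}.

\begin{definition}\label{def:superregular}
A representation $W$ is \emph{superregular} if
\[
\dim W^H\le p\dim W^K
\]
whenever $p$ is a prime which is not invertible in $R$ and $H<K$ are $p$-subgroups with $[K:H]=p$.
\end{definition}

The regular representation $\rho$ gives equality. Every permutation representation is superregular, and every representation becomes superregular after adding enough trivial summands.

For a superregular $W$ and a complex $P$ of free coefficient systems, we define a \emph{twisted symmetric power} $\bS^m_W(P)$ in Section \ref{SS:sym}. It is an algebraic object. One takes the derived symmetric power $\Sym^m P$ and replaces each monomial $z$ by the cochains on the sphere of $W\otimes\RR\{\widetilde z\}$, where $\widetilde z$ is the set of $m$ factors of $z$.

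\begin{thmx}[Equivariant B\"odigheimer--Cohen--Taylor, Theorem \ref{thm:odd}]\label{MT:odd}
Let $M$ have type $V$, with $V\oplus\RR$ superregular. Suppose that $\dim V$ is odd or that $2=0$ in $R$. Then for every $m$ there is an equivariant chain homotopy equivalence
\[
R[C_m(M)_+]^\vee\simeq\bS^m_{V\oplus\RR}\big(\uC(M^+)[1]\big).
\]
In particular, the $RO(G)$-graded Bredon homology of $C_m(M)$ depends only on the numbers $\dim V^H$ and the chain homotopy type of $\uC(M^+)$.
\end{thmx}

The hypothesis on $V$ has no nonequivariant counterpart. At the prime $2$ it is exactly what is needed.

\begin{thmx}[Sharpness, Theorem \ref{thm:sharp}]\label{MT:sharp}
Let $R=\FF_2$ and let $V$ be a representation with $\dim V^G\ge2$. The following are equivalent.
\begin{enumerate}
\item For $G$-manifolds $M$ of type $V$, the chain homotopy type of $\uC(M^+)$ determines that of $R[C_m(M)_+]$ for every $m$.
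\item The same holds for $m=2$.
\item $\dim V^H\le2\dim V^K+1$ for all $2$-subgroups $H<K$ with $[K:H]=2$.
\end{enumerate}
\end{thmx}

In even dimensions the cup product matters already for the trivial group. It is the only further input we need. The diagonals of the spaces $(M^+)^H$ define a homotopy class $\delta\colon\uC(M^+)\to\Sym^2\uC(M^+)$, from which we build a twisted bar construction $\bK^m_V$.

\begin{thmx}[Even dimensions, Theorem \ref{thm:even}]\label{MT:even}
Let $M$ have type $V$, with $V$ superregular. Suppose that $\dim V$ is even or that $2=0$ in $R$. Then
\[
R[C_m(M)_+]^\vee\simeq\bK^m_V\big(\uC(M^+),\delta\big).
\]
\end{thmx}

Both models allow labels. With labels in a large enough trivial representation, the superregularity hypothesis holds for every $V$.

\begin{remark}
These theorems turn the computation into a problem about complexes of permutation modules. We do not evaluate the resulting complexes in closed form; in particular, we do not give bases for the Bredon homology of the Euclidean pieces. We do not know whether the bound in Theorem \ref{MT:odd} is optimal at odd primes.
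\end{remark}

\subsection{Motivation and earlier work}

\subsubsection{Equivariant Dyer--Lashof operations}

The spaces $C_m(V)$ govern $V$-fold loop spaces \cite{GM}, so their Bredon homology is the source of equivariant Dyer--Lashof operations. For $G=C_2$ there are calculations by Hill \cite{Hill}, Behrens--Wilson \cite{BW} and Wilson \cite{Wil}. For general $G$, Dugger and Hazel \cite{DH} studied the Bredon cohomology of \emph{ordered} configuration spaces of representations. We know of no earlier analogue of Theorem \ref{thm:BCT} for a nontrivial group.

Our models give two kinds of information for all finite groups. First, there are product formulas, which extend Theorem \ref{thm:BCT} and describe the effect of adding a trivial summand to $V$ (Corollaries \ref{cor:product} and \ref{cor:ehp}). Second, for even $n$ there is an isomorphism
\[
H_G^{\beta}\big(K(\underline{\ZZ},n\rho);\uR\big)\cong\prod_{m\ge0}H^G_{mn\rho-\beta}\big(C_m(n\rho-1);\uR\big)
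\]
(Corollary \ref{cor:EM}). It identifies the homology which governs Dyer--Lashof operations with the cohomology which governs unstable cohomology operations. For the trivial group this relationship goes back to Nakaoka \cite{Nak}.

\subsubsection{Stability for closed manifolds}

The stabilization maps of \cite{BQV} need a boundary. Theorem \ref{MT:odd} implies that the Bredon chains of configurations in a closed manifold split into two copies of those in the punctured manifold. This extends the finite generation theorem of \cite{BQV} to a class of closed $G$-manifolds (Corollary \ref{cor:closed}).

\subsection{Overview of key ideas}

\subsubsection{Passing to symmetric products}

The space $C_m(M)^+$ is a quotient of a symmetric power of $M^+$, and Dold \cite{Dold} showed that the homology of a symmetric power depends only on chains. This route to configuration spaces is well established \cite{BCM,Kal}. We use in particular Randal-Williams's presentation of $C_\bullet(M)^+$ by a bar construction \cite{RW}, which recovers Knudsen's rational formula \cite{Knu}. For the trivial group, Theorems \ref{MT:odd} and \ref{MT:even} follow from these ideas and Poincar\'e duality, and we claim no novelty in that case.

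\subsubsection{The tangent bundle cannot be untwisted}

Equivariantly, the components of $C_m(M)^H$ have different dimensions, so the tangent bundle of $C_m(M)$ usually has no Thom class. After duality, each configuration $D$ therefore carries its own sphere $S^{-V\otimes\RR\{D\}}$. A chain homotopy equivalence between $\uC(M^+)$ and $\uC(N^+)$ does not obviously act on these spheres.

\subsubsection{Rigidity}

Maps of coefficient systems can only enlarge stabilizers. For a superregular representation this means that they move the fixed dimensions of our spheres in one direction only. In that direction, a map between spheres is determined by its degree up to contractible choice (Lemma \ref{lem:rigid}). Linear algebra on $\uC(M^+)$ therefore lifts uniquely to the twisted complexes.

\subsubsection{The obstruction}

In the other direction there are essential maps of degree zero mod $2$, namely transfers. We show that a Whitehead product induces such a map on two-point configurations. This gives Theorem \ref{MT:sharp}.

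\subsection{Outline}

Section \ref{Sec:Eqvt} contains the equivariant homotopy theory that we need. Section \ref{Sec:Alg} constructs the algebraic models. Section \ref{Sec:Conf} proves Theorems \ref{MT:odd} and \ref{MT:even}, and Section \ref{Sec:Sharp} proves Theorem \ref{MT:sharp}. The applications are in Section \ref{Sec:App}.

\subsection{Conventions}

The group $G$ is finite. A $G$-manifold is the interior of a compact smooth $G$-manifold whose boundary may be empty. Representations are real and finite-dimensional. We write direct sums additively, with $1$ for the trivial line. \emph{Oriented} means equipped with a $G$-invariant orientation. When $2=0$ in $R$, all hypotheses of orientation or parity are void. Complexes are graded homologically, $(-)^\vee$ is the $R$-linear dual, and $\simeq$ denotes equivariant chain homotopy equivalence. We let $\cP$ consist of the trivial subgroup and the $p$-subgroups of $G$ for primes $p$ not invertible in $R$.

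\section{Equivariant homotopy theory}\label{Sec:Eqvt}

We first recall the description of Bredon homology by permutation modules. We then prove a rigidity lemma for maps between representation spheres and deduce a Thom isomorphism.

\subsection{Bredon chains}

For a $G$-set $X$, let $R\{X\}$ be the permutation module on $X$. The complex $R[Y]$ consists of permutation modules, and $\tH^H_*(Y;\uR)=H_*(R[Y]^H)$.

We use the following standard comparison \cite{Zeng}, \cite[Cor.~3.15, Thm.~4.7]{Fuh}. The homotopy category of bounded complexes of finitely generated permutation modules embeds, fully faithfully and symmetric monoidally, in the homotopy category of $H\uR$-modules. The embedding takes $R[Y]$ to $H\uR\wedge Y$ for a finite complex $Y$. For a virtual representation $\alpha=E-E'$ we put
\[
R[S^\alpha]=R[S^E]\otimes R[S^{E'}]^\vee,\qquad \Sigma^\alpha=R[S^\alpha]\otimes-.
\]

\begin{lemma}\label{lem:detect}
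A chain map between bounded below complexes of permutation modules is a homotopy equivalence if it is a quasi-isomorphism on $H$-invariants for every $H\le G$.
\end{lemma}

\begin{proof}
If $C$ is the cone, then $\Hom_{RG}(C_i,C)$ is acyclic for every $i$. So a contraction of $C$ can be built degree by degree, starting from the bottom.
\end{proof}

\subsection{Maps between representation spheres}

\begin{lemma}\label{lem:rigid}
Let $K\le G$. Let $\alpha$ be a virtual $K$-representation with $\dim\alpha=0$ and $\dim\alpha^Q\ge0$ for all $Q\le K$ in $\cP$. Suppose that $K$ acts trivially on $\tH^0(S^\alpha;R)\cong R$. Then $\tH^q_K(S^\alpha;\uR)=0$ for $q<0$, and restriction $\tH^0_K(S^\alpha;\uR)\to\tH^0(S^\alpha;R)$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $K\in\cP$. All geometric fixed points of the $K$-spectrum $S^\alpha$ are connective, so $S^\alpha$ is connective. The negative groups therefore vanish, and
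\[
\tH^0_K(S^\alpha;\uR)=\Hom(\underline\pi_0S^\alpha,\uR)=\Hom_K(\pi_0^eS^\alpha,R).
\]
The second equality holds because $\uR$ is the fixed point Mackey functor of $R$.

In general, for $q\le0$, restriction is a map of cohomological Mackey functors from $\tH^q_{(-)}(S^\alpha;\uR)$ to $0$ or to $\uR$. Let $N$ be its kernel or cokernel. We have shown that $N$ vanishes on subgroups in $\cP$. The identity $\tr^J_{J'}\res^J_{J'}=[J:J']$, with $J'=e$, shows that $N$ also vanishes on $p$-subgroups when $p$ is invertible in $R$. The same identity now shows that $N(K)$ is killed by the index of every Sylow subgroup of $K$. Hence $N(K)=0$.
\end{proof}

\subsection{A Thom isomorphism}

For a virtual bundle $\zeta$ on $Z$ and a subcomplex $Z'$, write $(Z,Z')^\zeta$ for the relative Thom spectrum. Thom isomorphisms of the following kind are studied in \cite{CW,BZ}. We include a short proof of the form that we use.

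\begin{lemma}\label{lem:thom}
Let $(Z,Z')$ be a finite $G$-CW pair. Let $\eta$ be an oriented virtual $G$-vector bundle on $Z$ with $\dim\eta_z^K=0$ for all $z\in Z$ and $K\le G_z$. Then for every virtual bundle $\zeta$,
\[
H\uR\wedge(Z,Z')^{\zeta+\eta}\simeq H\uR\wedge(Z,Z')^\zeta.
\]
\end{lemma}

\begin{proof}
Consider the cellular spectral sequence for $\tH^*_G(Z^\eta;\uR)$. By Lemma \ref{lem:rigid} its negative rows vanish, and its zeroth row is the cellular cochain complex of $Z/G$. So there is a class $u\in\tH^0_G(Z^\eta;\uR)$ which restricts to the orientation class on each underlying fibre.

At $z\in Z$, this class is a map $u_z\colon H\uR\wedge S^{\eta_z}\to H\uR$ of $G_z$-equivariant modules. Lemma \ref{lem:rigid} for $-\eta_z$ gives a map of degree one in the other direction. Both composites are endomorphisms of invertible modules, so they are elements of $R$, and both equal $1$. Thus $u_z$ is an equivalence. The Thom diagonal followed by $u$ is then an equivalence over each cell, and hence over $(Z,Z')$.
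\end{proof}

\section{Twisted symmetric powers}\label{Sec:Alg}

This section is algebraic. We introduce permutation modules with weights in Section \ref{SS:weights}. In Section \ref{SS:lifts} we show that a complex of such modules lifts, uniquely up to homotopy, to a complex built from representation spheres. Sections \ref{SS:sym} and \ref{SS:bar} apply this to symmetric powers and to bar constructions.

\subsection{Weighted $G$-sets}\label{SS:weights}

Fix an integer $N$, which is even unless $2=0$ in $R$.

\begin{definition}
A \emph{weighted $G$-set} of rank $N$ is a finite $G$-set $Z$ together with numbers $\omega_K(z)\in\mathbb{Q}$, for $z\in Z$ and $K\in\cP$, such that
\[
\omega_e(z)=N,\qquad \omega_{gKg^{-1}}(gz)=\omega_K(z).
\]
Write $z\preceq z'$ if $\omega_K(z)\le\omega_K(z')$ for all $K\in\cP$. Let $\cA$ be the additive category of weighted $G$-sets of rank $N$. A morphism $Z\to Z'$ is an $RG$-linear map $R\{Z\}\to R\{Z'\}$ which sends each $z$ to a combination of elements $z'\succeq z$.
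\end{definition}

We define tensor products by taking products of $G$-sets and adding weights. The ranks then add.

\begin{definition}
A \emph{system of spheres} on $Z$ is a complex of $RG$-modules $L(Z)=\bigoplus_{z\in Z}L_z$ with $gL_z=L_{gz}$, as follows.
\begin{enumerate}
\item $L_z$ is a bounded complex of finitely generated permutation $RG_z$-modules. It is equivalent to $R[S^{-E_z}]$, where $E_z$ is a virtual $G_z$-representation with $\dim E_z^K=\omega_K(z)$ for all $K\le G_z$ in $\cP$.
\item Generators $\iota_z\in H_{-N}(L_z)\cong R$ are given, with $g\iota_z=\iota_{gz}$.
\end{enumerate}
\end{definition}

Given systems of spheres on $Z$ and $Z'$, let
\[
\cB(Z,Z')\subseteq\Hom_{RG}(L(Z),L(Z'))
\]
be the subcomplex of maps whose component $L_z\to L_{z'}$ is zero unless $z\preceq z'$. These maps are closed under composition, since $\preceq$ is transitive.

\begin{lemma}\label{lem:B}
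We have $H_i\cB(Z,Z')=0$ for $i>0$. The effect on the classes $\iota_z$ gives an isomorphism $H_0\cB(Z,Z')\cong\cA(Z,Z')$, compatible with composition.
\end{lemma}

\begin{proof}
The complex $\cB(Z,Z')$ is the product, over $G$-orbits of pairs $z\preceq z'$, of the complexes $\Hom_{RK}(L_z,L_{z'})$ with $K=G_z\cap G_{z'}$. The $i$th homology of such a factor is $\tH_K^{-i}(S^{E_{z'}-E_z};\uR)$. Lemma \ref{lem:rigid} applies because $z\preceq z'$. Finally, $\cA(Z,Z')$ is a product of copies of $R$ indexed by the same orbits.
\end{proof}

\subsection{Lifts}\label{SS:lifts}

\begin{definition}\label{def:lift}
Let $Q$ be a nonnegatively graded chain complex in $\cA$. A \emph{lift} of $Q$ consists of systems of spheres $L(Q_j)$, uniformly bounded below, and a differential $D=d_0+d_1+d_2+\cdots$ on
\[
\widetilde Q=\bigoplus_{j\ge0}L(Q_j)[j].
\]
Here $d_0$ is the differential of the summands. For $i\ge1$, the map $d_i$ has components in $\cB(Q_j,Q_{j-i})$ of internal degree $i-1$. We require that $d_1$ represent the differential of $Q$.
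\end{definition}

A lift is a twisted complex in the sense of Bondal and Kapranov \cite{BK}, and the next proof is the usual obstruction argument for such complexes.

\begin{proposition}\label{prop:lift}\leavevmode
\begin{enumerate}
\item Any uniformly bounded below systems of spheres on the $Q_j$ extend to a lift of $Q$.
\item If $Q$ and $Q'$ are chain homotopy equivalent in $\cA$, then $\widetilde Q\simeq\widetilde Q'$ for any choices of lifts. In particular, lifts are unique up to equivalence.
\item Direct sums and tensor products of lifts are lifts of the direct sums and tensor products.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose cycles $d_1$ representing the differential of $Q$. For $i\ge2$ we must solve
\[
d_0d_i+d_id_0=-\sum_{0<a<i}d_ad_{i-a}.
\]
By the equations for smaller $i$, the right side is a cycle of internal degree $i-2$. For $i=2$ its class is minus the square of the differential of $Q$, which is zero. For $i>2$ it is a boundary by Lemma \ref{lem:B}.

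(2) We first lift a chain map $f\colon Q\to Q'$ to a chain map $\widetilde f=f_0+f_1+\cdots$, where $f_i$ lowers $j$ by $i$ and has internal degree $i$. Choose cycles $f_0$ representing $f$. For $i\ge1$ we must solve
\[
d_0'f_i-f_id_0=\sum_{a=1}^i(f_{i-a}d_a-d_a'f_{i-a}).
\]
The right side is a cycle of internal degree $i-1$. It is a boundary for $i=1$ because $f$ is a chain map, and for $i>1$ by Lemma \ref{lem:B}.

Now suppose that $gf-1=dh+hd$ in $\cA$. Lift $f$ and $g$, and choose cycles $\widetilde h\in\cB(Q_j,Q_{j+1})$ representing $h$. Since $d_0\widetilde h+\widetilde hd_0=0$, the chain map
\[
\Phi=\widetilde g\widetilde f-(D\widetilde h+\widetilde hD)
\]
preserves the increasing filtration by $j$. On the $j$th subquotient it is $g_0f_0-d_1\widetilde h-\widetilde hd_1$. This represents the identity of $Q_j$, so it is homotopic to the identity by Lemma \ref{lem:B}. The filtration is exhaustive and degreewise split. Hence $\Phi$ is a quasi-isomorphism on all invariants, and it is an equivalence by Lemma \ref{lem:detect}. So $\widetilde g\widetilde f$ is an equivalence. By symmetry so is $\widetilde f\widetilde g$.

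(3) For tensor products, take $L_{(z,z')}=L_z\otimes L_{z'}$ and $\iota_{(z,z')}=\iota_z\otimes\iota_{z'}$. The parity of the ranks ensures that no additional signs occur. The case of sums is clear.
\end{proof}

\subsection{Symmetric powers}\label{SS:sym}

The free coefficient system on a finite $G$-set $X$ is $G/H\mapsto R\{X^H\}$. Let $\cF$ be the category of these. By the Yoneda lemma, a morphism $X\to X'$ in $\cF$ is an $RG$-linear map $R\{X\}\to R\{X'\}$ which sends each $x$ to a combination of elements $x'$ with $G_x\le G_{x'}$. If $Y$ is a finite pointed $G$-CW complex, then $\uC(Y)$ is a complex in $\cF$.

Let $W$ be superregular, oriented and even-dimensional. Put
\[
w(K)=|K|\dim W^K.
\]
Any two nested $p$-groups are joined by a chain of subgroups of index $p$. So superregularity says exactly that $w$ is nondecreasing on $\cP$.

\begin{construction}\label{con:weights}
For a finite $G$-set $X$, give the set of monomials of degree $m$ in $X$ the weights
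\[
\omega_K(x_1\cdots x_m)=\frac1{|K|}\sum_{i=1}^m w(K\cap G_{x_i}).
\]
This is a weighted $G$-set $\Sym^m_W(X)$ of rank $m\dim W$.
\end{construction}

\begin{lemma}\label{lem:functor}
The usual action of linear maps on symmetric powers makes $\Sym^m_W$ a functor $\cF\to\cA$. Each $\Sym^m_W(X)$ has a system of spheres concentrated in degrees $[-m\dim W,0]$.
\end{lemma}

\begin{proof}
A morphism in $\cF$ sends $x_1\cdots x_m$ to a combination of monomials $x_1'\cdots x_m'$ with $G_{x_i}\le G_{x_i'}$. Since $w$ is nondecreasing on $\cP$, we have $x_1\cdots x_m\preceq x_1'\cdots x_m'$. This proves the first claim.

For a monomial $z$ in which $x$ has exponent $z(x)$, let $\widetilde z=\{(x,i):1\le i\le z(x)\}$. This is a $G_z$-set. Put $E_z=W\otimes\RR\{\widetilde z\}$. For $K\le G_z$, the $K$-orbit of $(x,i)$ contributes $\dim W^{K\cap G_x}$ to $\dim E_z^K$. That orbit has $[K:K\cap G_x]$ elements, so it contributes the same amount to $\omega_K(z)$. Since $W$ is oriented and even-dimensional, $E_z$ has a canonical orientation. We may therefore take $L_z=R[S^{E_z}]^\vee$.
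\end{proof}

We regard a simplicial object of $\cA$ as a chain complex by taking the alternating sum of the face maps. Write $\DK(P)$ for the simplicial object associated to a nonnegatively graded complex $P$ in $\cF$ by the Dold--Kan construction.

\begin{definition}
The \emph{twisted symmetric power} $\bS^m_W(P)$ is a lift of $\Sym^m_W(\DK(P))$.
\end{definition}

We will use three standard facts about simplicial objects in an additive category; see \cite{DP}. Chain homotopy equivalences correspond under $\DK$ to simplicial homotopy equivalences, and these are preserved by arbitrary functors. The diagonal of a bisimplicial object is chain homotopy equivalent to its total complex. A first quadrant double complex with contractible columns has contractible total complex.

\begin{proposition}\label{prop:S}\leavevmode
\begin{enumerate}
\item Up to equivalence, $\bS^m_W(P)$ depends only on the chain homotopy type of $P$ and the numbers $\dim W^K$ for $K\in\cP$.
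\item $\bS^\bullet_W(P\oplus P')\simeq\bS^\bullet_W(P)\otimes\bS^\bullet_W(P')$.
\item If $W=n\rho$, then $\bS^m_W(P)\simeq\Sigma^{-mn\rho}\Sym^m\big(\DK(P(G/e))\big)$, where the right side is the ordinary symmetric power of a simplicial $RG$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), a chain homotopy equivalence $P\to P'$ induces one between the complexes $\Sym^m_W(\DK(-))$ in $\cA$. Apply Proposition \ref{prop:lift}(2).

For (2), the isomorphism $\Sym(X\sqcup X')\cong\Sym(X)\otimes\Sym(X')$ preserves weights. Apply the Eilenberg--Zilber equivalence and Proposition \ref{prop:lift}(3).

For (3), the function $w$ is constant, so every monomial has weights $\omega_K=\dim(mn\rho)^K$. The right side is then a lift in which every $L_z$ is $R[S^{-mn\rho}]$.
\end{proof}

\subsection{Bar constructions}\label{SS:bar}

Let $P$ and $P'$ be simplicial objects of $\cF$. Let $\delta\colon P'\to\Sym^2P$ be a map of simplicial coefficient systems, where the symmetric square is formed at each orbit $G/H$ separately. Concretely, $\delta$ sends a basis element $y$ to a combination of products $x_1x_2$ with $G_y\le G_{x_1}\cap G_{x_2}$.

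The map $\delta$ makes $\Sym(P)$ a module over $\Sym(P')$. Form the two-sided bar construction with the augmentation module $R$:
\[
B(P,P',\delta)_q=\Sym_W(P)\otimes\Sym_{2W}(P')^{\otimes q}.
\]
We count $P$ with degree $1$ and $P'$ with degree $2$ in the grading by $m$. The part of degree $m$ is a bisimplicial object of $\cA$ of rank $m\dim W$. Indeed, the only structure map to check is the face involving $\delta$. There $y\preceq x_1x_2$, because $w$ is nondecreasing and $y$ carries the weights of $2W$. Systems of spheres exist by Lemma \ref{lem:functor}.

\begin{definition}
For $\delta\colon P\to\Sym^2P$, let $\bK^m_W(P,\delta)$ be a lift of the total complex of the degree $m$ part of $B(P,P,\delta)$.
\end{definition}

For a sequence $F^\bullet$ graded by $m$, let $F^{\bullet}\langle r\rangle$ denote the sequence with its grading multiplied by $r$. We use the same symbol for a simplicial object of $\cF$ and its chain complex.

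\begin{proposition}\label{prop:K}\leavevmode
\begin{enumerate}
\item If $f\colon P\to P_1$ is a homotopy equivalence and $\Sym^2(f)\,\delta$ is homotopic to $\delta_1f$, then $\bK^m_W(P,\delta)\simeq\bK^m_W(P_1,\delta_1)$.
\item If $\delta$ is null-homotopic, then $\bK^\bullet_W(P,\delta)\simeq\bS^\bullet_W(P)\otimes\bS^\bullet_{2W}(P[1])\langle2\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a strict map of triples $(P,P',\delta)$ consists of simplicial homotopy equivalences. It induces a homotopy equivalence in $\cA$ in each bar degree $q$, and hence on total complexes. Two homotopic choices of $\delta$ are restrictions of a single map defined on $P'\otimes\Delta^1$, so they give equivalent total complexes as well. For (1), apply these observations to
\[
(P,P,\delta)\to(P_1,P,\Sym^2(f)\delta),\qquad(P_1,P,\delta_1f)\to(P_1,P_1,\delta_1),
\]
and use Proposition \ref{prop:lift}(2).

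For (2) we may assume that $\delta=0$. The bar construction is then the tensor product of $\Sym_W(P)$ with $[q]\mapsto\Sym_{2W}(P^{\oplus q})$. The latter is $\Sym_{2W}$ applied to the simplicial suspension of $P$. Apply Proposition \ref{prop:lift}(3).
\end{proof}

\section{Configuration spaces}\label{Sec:Conf}

In this section we prove Theorems \ref{MT:odd} and \ref{MT:even}, with labels. Section \ref{SS:dual} expresses the cochains of $C_m(M;L)$ as the chains of a compact space. Section \ref{SS:geo} recognizes those chains as a lift. It then remains to compare complexes in $\cA$.

\subsection{Duality}\label{SS:dual}

\begin{definition}
Let $M$ be a $G$-manifold and let $L$ and $W$ be representations. The pair $(M,L)$ has \emph{type $W$} if $TM+L$ and $W$ are oriented and
\[
\dim(T_xM+L)^K=\dim W^K\qquad\text{for all }x\in M,\ K\le G_x.
\]
\end{definition}

For pointed $G$-spaces $T$ and $Y$, put
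\[
\Lambda^m(T;Y)=(T^{\wedge m}/\Delta)\wedge_{\Sigma_m}Y^{\wedge m},
\]
where $\Delta$ is the locus on which two coordinates agree. This construction preserves pointed $G$-homotopies in $T$. The next result does not need superregularity.

\begin{proposition}\label{prop:dual}
Let $(M,L)$ have type $W$, and choose a representation $U$ with $W+U\cong n\rho$ and $n$ even. Then
\[
R[C_m(M;L)]^\vee\simeq\Sigma^{-mn\rho}R[\Lambda^m(M^+;S^U)].
\]
\end{proposition}

\begin{proof}
The manifold $C_m(M)$ is the interior of a compact $G$-manifold $Z$, obtained by the usual real blow-up of the diagonals and boundary faces. For a $G$-vector bundle $E$ on $M$, let $E^{(m)}$ be the bundle on $C_m(M)$ whose fibre at $D$ is $\bigoplus_{x\in D}E_x$. Extend it over $Z$ using a collar. Then $TZ=(TM)^{(m)}$ and $C_m(M;L)\simeq Z^{L^{(m)}}$. By equivariant Atiyah duality \cite[III.5]{LMS}, the dual of $C_m(M;L)$ is
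\[
(Z,\partial Z)^{-(TM+L)^{(m)}}.
\]

Consider $\eta=(TM+L+U)^{(m)}-mn\rho$. It is oriented, because $TM+L+U$ is oriented and even-dimensional. If $K$ fixes the configuration $D$, then the $K$-fixed part of $(TM+L+U)^{(m)}_D$ has dimension
\[
\sum_{[x]\in D/K}\dim(n\rho)^{K_x}=\sum_{[x]\in D/K}\frac{n|G|}{|K_x|}=\frac{mn|G|}{|K|}=\dim(mn\rho)^K.
\]
So Lemma \ref{lem:thom} applies to $\eta$. After smashing with $H\uR$, the dual becomes $(Z,\partial Z)^{U^{(m)}-mn\rho}$. Finally, $(Z,\partial Z)^{U^{(m)}}$ is the one-point compactification of the total space of $U^{(m)}$ over $C_m(M)$, which is $\Lambda^m(M^+;S^U)$.
\end{proof}

\subsection{Geometric lifts}\label{SS:geo}

Let $X$ be a finite pointed simplicial $G$-set. Write $P_X$ for the simplicial object of $\cF$ which is free on the simplices other than the basepoint. Its chain complex is homotopy equivalent to $\uC(|X|)$. By equivariant triangulation \cite{Ill}, every $M^+$ and every representation sphere has the form $|X|$.

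Let $\Delta'\subseteq X^{\wedge m}$ be a $(G\times\Sigma_m)$-subcomplex containing $\Delta$. The monomials which lie in $\Delta'$ span a simplicial subobject of $\Sym^m_W(P_X)$. Call the quotient $Q(X,\Delta')$. Its basis consists of squarefree monomials, which we regard as subsets $D\subseteq X_j$.

\begin{lemma}\label{lem:geo}
Let $W$ be superregular, oriented and even-dimensional, and let $W+U\cong n\rho$ with $n$ even. Then
\[
\Sigma^{-mn\rho}R\big[\,|X^{\wedge m}/\Delta'|\wedge_{\Sigma_m}(S^U)^{\wedge m}\big]
\]
is equivalent to a lift of $Q(X,\Delta')$.
\end{lemma}

\begin{proof}
Choose a finite pointed simplicial $G$-set $Y$ with $|Y|=S^U$. The space in the statement is the realization of the bisimplicial $G$-set
\[
[j]\longmapsto\bigvee_{D\in Q(X,\Delta')_j}Y^{\wedge D}.
\]
Take normalized chains in the $Y$-direction, and tensor with $R[S^{mn\rho}]^\vee$. By the Eilenberg--Zilber theorem, the complex in the statement is equivalent to the total complex of a double complex with summands
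\[
L_D=R[Y^{\wedge D}]\otimes R[S^{mn\rho}]^\vee.
\]
Here $L_D\simeq R[S^{-E_D}]$ with $E_D=mn\rho-U\otimes\RR\{D\}$. The computation in Proposition \ref{prop:dual} shows that $E_D$ has the same fixed dimensions as $W\otimes\RR\{D\}$, namely $\omega_K(D)$. Since $U$ is oriented and even-dimensional, each $L_D$ has a canonical generator $\iota_D$. So the $L_D$ form systems of spheres.

A face map either kills $D$ or maps it bijectively to a basis element $D'$. In the second case $D\preceq D'$ by Lemma \ref{lem:functor}, and the induced isomorphism $L_D\to L_{D'}$ sends $\iota_D$ to $\iota_{D'}$. The total complex is therefore a lift, with $d_i=0$ for $i\ge2$.
\end{proof}

\subsection{Odd dimensions and characteristic two}

\begin{theorem}\label{thm:odd}
Let $(M,L)$ have type $W$, with $W+1$ superregular. Suppose that $\dim W$ is odd or that $2=0$ in $R$. Then
\[
R[C_m(M;L)]^\vee\simeq\bS^m_{W+1}\big(\uC(M^+)[1]\big).
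\]
\end{theorem}

\begin{proof}
Choose $X$ with $|X|=M^+$, and choose $U$ with $W+1+U\cong n\rho$ and $n$ even. Proposition \ref{prop:dual} gives
\[
R[C_m(M;L)]^\vee\simeq\Sigma^{-mn\rho}R[\Lambda^m(M^+;S^1\wedge S^U)].
\]
Let $\Delta'\subseteq(X\wedge S^1)^{\wedge m}$ be the locus on which two of the $X$-coordinates agree. Then
\[
\Lambda^m(M^+;S^1\wedge S^U)=|(X\wedge S^1)^{\wedge m}/\Delta'|\wedge_{\Sigma_m}(S^U)^{\wedge m}.
\]
By Lemma \ref{lem:geo}, applied to $W+1$, the complex $R[C_m(M;L)]^\vee$ is equivalent to a lift of $Q(X\wedge S^1,\Delta')$. Also $P_{X\wedge S^1}$ is homotopy equivalent to $\DK(\uC(M^+)[1])$. By Proposition \ref{prop:lift}(2), it suffices to show that the quotient map
\begin{equation}\label{eq:quot}
\Sym^m_{W+1}(P_{X\wedge S^1})\longrightarrow Q(X\wedge S^1,\Delta')
\end{equation}
is a homotopy equivalence in $\cA$.

This map is the diagonal of a degreewise split surjection of bisimplicial objects, with one direction coming from $X$ and one from $S^1$. Fix the degree $j$ in the $X$-direction. Let $A$ be the reduced free simplicial $R$-module on $S^1$. The source of \eqref{eq:quot} is then
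\[
\bigoplus_z\ \bigotimes_x\Sym^{z(x)}(A),
\]
where $z$ runs over the monomials of degree $m$ in $X_j\setminus\{*\}$. The kernel is the sum over those $z$ which are not squarefree. Since $G$ acts trivially on $S^1$, all basis elements of the summand indexed by $z$ have the same weights.

For $r\ge2$, the space $(S^1)^{\wedge r}/\Sigma_r$ is the one-point compactification of a closed half-space, so it is contractible. Hence there is a simplicial homotopy on $\Sym^r(A)$ from the identity to zero. Choose one for each $r\ge2$, and use the constant homotopy for $r\le1$. Their tensor products give a simplicial contraction of the kernel. It is $G$-equivariant, because $G$ only permutes the summands and their tensor factors. It lies in $\cA$, because it preserves each summand.

The kernel thus has contractible columns, so its total complex is contractible. It follows that \eqref{eq:quot} is a homotopy equivalence.
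\end{proof}

Theorem \ref{MT:odd} is the case $L=0$. Its last assertion follows from Proposition \ref{prop:S}(1).

\subsection{Even dimensions}

For $X$ with $|X|=M^+$, the formula $\delta(x)=x^2$ defines a map $\delta\colon P_X\to\Sym^2P_X$. It is the composite of the map induced by the diagonal $X\to X\wedge X$ with the multiplication $P_X\otimes P_X\to\Sym^2P_X$. When $2$ is invertible in $R$, its homotopy class is the same information as the diagonal in the derived category of coefficient systems. That diagonal is dual to the cup product on the compactly supported cochains of the fixed sets.

\begin{theorem}\label{thm:even}
Let $(M,L)$ have type $W$, with $W$ superregular. Suppose that $\dim W$ is even or that $2=0$ in $R$. Then
\[
R[C_m(M;L)]^\vee\simeq\bK^m_W(P_X,\delta).
\]
\end{theorem}

\begin{proof}
Write $\Sq^m=Q(X,\Delta)$ for the quotient of $\Sym^m_W(P_X)$ with basis all squarefree monomials. By Proposition \ref{prop:dual} and Lemma \ref{lem:geo}, the left side is equivalent to a lift of $\Sq^m$. There is an augmentation
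\[
B(P_X,P_X,\delta)\longrightarrow\Sym_W(P_X)/(x^2:x\in X)=\Sq^\bullet,
\]
and we claim that it is a homotopy equivalence in $\cA$ in each grading $m$.

As in \cite{RW}, this comes from unique factorization. Fix the simplicial degree $j$ of $X$. Every monomial is uniquely $Dy^2$ with $D$ squarefree. This gives an isomorphism
\[
\Sym_W(X_j\setminus\{*\})\cong\Sq^\bullet_j\otimes\Sym_{2W}(X_j\setminus\{*\})
\]
of weighted $G$-sets, and of modules over the second factor. The bar construction of a free module contracts onto its generators by the extra degeneracy. Here that contraction sends basis elements equivariantly to basis elements of the same weights, or to zero. So the augmentation is a homotopy equivalence in $\cA$ for each $j$, and hence on total complexes. Proposition \ref{prop:lift}(2) completes the proof.
\end{proof}

\section{Failure outside the superregular range}\label{Sec:Sharp}

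In this section $R=k=\FF_2$. We construct two manifolds whose one-point compactifications become equivalent after one suspension, and we distinguish their spaces of two-point configurations. Section \ref{SS:white} makes the basic calculation for the group of order two. Section \ref{SS:counter} passes to an arbitrary finite group.

\subsection{The effect of a Whitehead product}\label{SS:white}

Let $\Gamma$ be the group of order two and $\sigma$ its sign representation. Put $A=1$ and $B=1+\sigma$.

\begin{lemma}\label{lem:white}
Let $U'=a'+b'\sigma$ with $c=a'-b'\ge2$, and let $\alpha=A+B+U'\otimes\RR\{\Gamma\}$. Then the map
\[
\tH^\Gamma_\alpha\big(\Lambda^2(S^A\vee S^B;S^{U'});\underline k\big)\longrightarrow\tH^\Gamma_\alpha\big(\Lambda^2(S^A\times S^B;S^{U'});\underline k\big)
\]
is not injective.
\end{lemma}

\begin{proof}
Let $\phi\colon S(A+B)\to S^A\vee S^B$ be the attaching map of the top cell of $S^A\times S^B$. Take as basepoint a fixed point of $S(A)\times S(B)$, and identify its complement in $S(A+B)$ with the plane $B$. The composite of $\phi$ with the inclusion into $S^A\times S^B$ is equivariantly null-homotopic. So it suffices to show that $\Lambda^2(\phi)$ is nonzero on $\tH^\Gamma_\alpha$.

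Let $e$ be a unit vector in $\sigma$, which we picture as vertical. The vertical pairs
\[
\{v-se,\ v+se\},\qquad v\in B,\ s>0,
\]
form a closed invariant subset of $C_2(B)$, isomorphic to $B\times\RR_{>0}$. The generator of $\Gamma$ exchanges the upper and lower points. So the bundle of labels over this subset is trivial with fibre $U'\otimes\RR\{\Gamma\}$. We obtain a $\Gamma$-map
\[
j\colon S^\alpha\longrightarrow\Lambda^2(S^B;S^{U'}).
\]
The space $\Lambda^2(S^A\vee S^B;S^{U'})$ has a wedge summand $S^{A+B+2U'}$, consisting of the configurations with one point in each sphere. Let
\[
f\colon S^\alpha\longrightarrow S^{A+B+2U'}
\]
be the composite of $j$, the map $\Lambda^2(\phi)$, and the projection to this summand.

The open set on which $f$ misses the basepoint is a disjoint union $O_+\sqcup O_-$. On $O_+$ the upper point maps to $A$ and the lower point to $B$, and on $O_-$ the reverse holds. The group $\Gamma$ exchanges $O_+$ and $O_-$. So $f$ is stably the transfer of the nonequivariant map $f_+$ which agrees with $f$ on $O_+$ and is constant elsewhere.

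We compute the degree of $f_+$ mod $2$. Under $\phi$, the preimage of a point of $A$ is a circle in the plane. The preimage of a point of $B$ is a pair of points, one inside this circle and one outside. For a regular value, the degree counts the crossings of the circle with the upward rays from these two points. That number is odd.

The Hurewicz image of $f$ is therefore the transfer of the generator in
\[
\tH^0_\Gamma\big(S^{U'\otimes\RR\{\Gamma\}-2U'};\underline k\big)=\tH^0_\Gamma(S^{c\sigma-c};\underline k)=\tH^c(\Sigma\RR P^{c-1};k).
\]
This group is $k$, since $c\ge2$. The transfer maps onto it, because the top cells of $S^{c\sigma}$ are free. So $f$, and hence $\Lambda^2(\phi)$, is nonzero on $\tH^\Gamma_\alpha$.
\end{proof}

\subsection{The counterexamples}\label{SS:counter}

\begin{theorem}\label{thm:sharp}
Let $H<K$ be $2$-subgroups of $G$ with $[K:H]=2$. Let $V$ be a representation with
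\[
\dim V^K\ge2,\qquad\dim V^H\ge2\dim V^K+2.
\]
Then there are $G$-manifolds $M_0$ and $M_1$ of type $V$ such that $\Sigma M_0^+$ and $\Sigma M_1^+$ are $G$-homotopy equivalent, but
\[
k[C_2(M_0)_+]\not\simeq k[C_2(M_1)_+].
\]
\end{theorem}

\begin{proof}
Put $\Gamma=K/H$. Write $V^H=a+b\sigma$, so that $a\ge2$ and $b-a\ge2$. As a $K$-representation, $V$ then splits as $A+B+E$ for some $E$, with $A$ and $B$ as in Section \ref{SS:white}. Define
\begin{align*}
N_0&=(S^A\times B)\sqcup(A\times S^B),\\
N_1&=\big((S^A\times S^B)\setminus\{(\infty,\infty)\}\big)\sqcup(A\times B),
\end{align*}
and $M_i=G\times_K(N_i\times S^E)$. Both are $G$-manifolds of type $V$.

Since $A$ and $B$ have trivial summands, we have
\[
N_0^+\simeq S^A\vee S^B\vee S^{A+B}\vee S^{A+B},\qquad N_1^+=(S^A\times S^B)\vee S^{A+B}.
\]
Let $T=M_1^+=G_+\wedge_K(N_1^+\wedge S^E_+)$. Let $T'\subseteq T$ be the subcomplex obtained by replacing $S^A\times S^B$ with $S^A\vee S^B$. Then $M_0^+\simeq T'\vee T/T'$. A product of spheres splits equivariantly after one suspension, so $\Sigma M_0^+\simeq\Sigma M_1^+$.

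Choose $U$ with $V+U\cong n\rho$ and $n$ even, and abbreviate $\Lambda=\Lambda^2(-;S^U)$. By Proposition \ref{prop:dual}, it suffices to show that $k[\Lambda T]\not\simeq k[\Lambda(T'\vee T/T')]$.

For a finite pointed $K$-CW complex $Y$ and $\alpha\in RO(\Gamma)$, put
\[
\cH_\alpha(Y)=\tH^\Gamma_\alpha(Y^H;\underline k).
\]
This finite-dimensional vector space depends only on the chain homotopy type of $k[Y]$. Indeed, $H$ is a $2$-group, so the Brauer quotient at $H$ is an additive functor which sends $k[Y]$ to the complex of $k\Gamma$-modules $k[Y^H]$; see \cite{Bro}.

Filter $\Lambda T$ by the number of points outside $T'$. The subquotients are
\[
\Lambda T',\qquad T'\wedge(T/T')\wedge S^{2U},\qquad\Lambda(T/T'),
\]
and their wedge is $\Lambda(T'\vee T/T')$. The long exact sequences of the filtration give
\[
\dim\cH_\alpha(\Lambda T)\le\dim\cH_\alpha\big(\Lambda(T'\vee T/T')\big),
\]
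and the inequality is strict if $\cH_\alpha(\Lambda T')\to\cH_\alpha(\Lambda T)$ is not injective.

The pair $(S^A\times S^B,S^A\vee S^B)$ is a $K$-equivariant retract of $(T,T')$, because $S^E$ has a fixed point. So we need only prove non-injectivity for this pair. The group $H$ acts trivially on it, so taking $H$-fixed points of $\Lambda$ simply replaces $U$ by $U^H$. Now $(n\rho)^H$ is a multiple of $1+\sigma$. Hence $U^H=a'+b'\sigma$ with $a'-b'=b-a\ge2$, and Lemma \ref{lem:white} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:sharp}]
Condition (3) says that $V+1$ is superregular, so it implies (1) by Theorem \ref{MT:odd}. Clearly (1) implies (2). If (3) fails, Theorem \ref{thm:sharp} gives two manifolds of type $V$. Their complexes $\uC(M_i^+)$ are homotopy equivalent, since their suspensions are. So (2) fails.
\end{proof}

\begin{example}
Take $G=C_2$ and $V=2+4\sigma$. The proof gives two $6$-manifolds whose spaces of two-point configurations have Bredon cohomology groups of different dimensions in some degree in $RO(C_2)$.
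\end{example}

\section{Applications}\label{Sec:App}

We now draw consequences of the two models. Throughout, tensor products of sequences are graded by the number of points.

\subsection{Product formulas}

\begin{corollary}\label{cor:product}
Let $M$ be as in Theorem \ref{MT:odd}. Suppose that $\uC(M^+)\simeq\bigoplus_j\uC(S^{V_j})$ for finitely many decompositions $V=V_j+L_j$. Then
\[
R[C_\bullet(M)_+]\simeq\bigotimes_jR[C_\bullet(V_j;L_j)].
\]
\end{corollary}

\begin{proof}
Each pair $(V_j,L_j)$ has type $V$. Apply Theorem \ref{thm:odd} to $M$ and to each of these pairs, use Proposition \ref{prop:S}(2), and dualize.
\end{proof}

\begin{example}
Let $R$ be a field and $M=N\times V'$, where $N$ is an oriented $d$-manifold with trivial action and Betti numbers $b_i$. If $M$ satisfies the hypotheses of Theorem \ref{MT:odd}, then
\[
R[C_\bullet(N\times V')_+]\simeq\bigotimes_{i=0}^dR[C_\bullet(\RR^{d-i}\times V';\RR^i)]^{\otimes b_i}.
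\]
For the trivial group and $V'=0$, this is the formula of Theorem \ref{thm:BCT}.
\end{example}

Comparing the two models describes the effect of multiplying a manifold by a line.

\begin{corollary}\label{cor:ehp}
Let $M$ have type $V$, let $L$ be an oriented representation, and suppose that $W=V+1+L$ is superregular. If $\dim W$ is even or $2=0$ in $R$, then
\[
R[C_\bullet(M\times\RR;L)]\simeq R[C_\bullet(M;L)]\otimes R[C_\bullet(M\times\RR;V+2L)]\langle2\rangle.
\]
In particular, if $2=0$ in $R$ and $V$ is superregular, then
\[
R[C_\bullet(M\times\RR)_+]\simeq\bigotimes_{r\ge0}R\big[C_\bullet\big(M;(2^r-1)V\big)\big]\langle2^r\rangle.
\]
\end{corollary}

\begin{proof}
Put $P=\uC((M\times\RR)^+)\simeq\uC(M^+)[1]$. The diagonal of a suspension is equivariantly null-homotopic. By Theorem \ref{thm:even} and Proposition \ref{prop:K}(2), the dual of $R[C_\bullet(M\times\RR;L)]$ is
\[
\bS^\bullet_W(P)\otimes\bS^\bullet_{2W}(P[1])\langle2\rangle.
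\]
The pair $(M,L)$ has type $W-1$, and the pair $(M\times\RR,V+2L)$ has type $2W-1$. Theorem \ref{thm:odd} identifies the two factors with the duals of those in the statement.

For the second formula, apply the first with $L=(2^r-1)V$ for $r=0,1,2,\dots$. Each $W=2^rV+1$ is superregular. In a fixed grading $m$, only finitely many steps are needed.
\end{proof}

For the trivial group and $M=\RR$, the second formula gives the familiar additive description of the mod $2$ homology of the braid groups by polynomial generators of degrees $2^r-1$.

\subsection{Closed manifolds}

We recall the main theorem of \cite{BQV}, in the $RO(G)$-graded form of its Section 5.1. Let $G$ be abelian. Let $N$ be a $G$-manifold with connected fixed sets, such that every subgroup of $G$ is the stabilizer of some boundary point. Then $\bigoplus_mH^G_\alpha(C_m(N);\underline{\ZZ})$ is finitely generated, for each $\alpha\in RO(G)$, over the polynomial ring $P_G$ on the maps which add an orbit near the boundary.

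\begin{corollary}\label{cor:closed}
Let $M$ be a closed $G$-manifold as in Theorem \ref{MT:odd}, and let $x\in M^G$. Then
\[
R[C_m(M)_+]\simeq R[C_m(M\setminus x)_+]\oplus\Sigma^VR[C_{m-1}(M\setminus x)_+].
\]
If moreover $R=\ZZ$, the group $G$ is abelian, and $N=M\setminus x$ satisfies the hypotheses just recalled, then $\bigoplus_mH^G_\alpha(C_m(M);\underline{\ZZ})$ admits the structure of a finitely generated graded $P_G$-module.
\end{corollary}

\begin{proof}
We have $\uC(M^+)\simeq\uC((M\setminus x)^+)\oplus\uC(S^0)$. Apply Theorem \ref{thm:odd} to a point with labels in $V$. It shows that $\bS^j_{V+1}(\uC(S^0)[1])$ is $R$ for $j=0$, is $R[S^{-V}]$ for $j=1$, and is zero for $j\ge2$. The splitting now follows from Proposition \ref{prop:S}(2). It identifies the module in question with the sum of the modules for $N$ in degrees $\alpha$ and $\alpha-V$, the second shifted by one in $m$. Both are finitely generated by \cite{BQV}.
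\end{proof}

For example, this applies to $M=S^1\times\prod_{g\in G}N'$, where $N'$ is a closed, connected, oriented manifold of positive even dimension and the abelian group $G$ permutes the factors. The module structure depends on the chosen splitting.

\subsection{Regular representations and Eilenberg--MacLane spaces}

For multiples of the regular representation, the twisting is a single suspension. Write $\SP^m(T)=T^{\wedge m}/\Sigma_m$.

\begin{corollary}\label{cor:regular}
Let $n\ge1$, and suppose that $n$ is even or that $2=0$ in $R$. If $M$ has type $n\rho-1$, then
\[
R[C_m(M)_+]\simeq\Sigma^{mn\rho}R[\SP^m(\Sigma M^+)]^\vee.
\]
This complex depends only on $m$, $n$ and the chain homotopy type of the complex of $RG$-modules $R[M_+]$.
\end{corollary}

\begin{proof}
The formula follows from Theorem \ref{thm:odd} and Proposition \ref{prop:S}(3). The latter also shows that the right side depends only on the complex of $RG$-modules $R[M^+]$. By the case $m=1$, that complex is determined by $R[M_+]$.
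\end{proof}

By the equivariant Dold--Thom theorem \cite{LF,dS}, the infinite symmetric product $SP^\infty(S^{n\rho})$ is a model for $K(\underline{\ZZ},n\rho)$.

\begin{corollary}\label{cor:EM}
For $n$ as in Corollary \ref{cor:regular} and every $\beta\in RO(G)$,
\[
H_G^{\beta}\big(K(\underline{\ZZ},n\rho);\uR\big)\cong\prod_{m\ge0}H^G_{mn\rho-\beta}\big(C_m(n\rho-1);\uR\big).
\]
\end{corollary}

\begin{proof}
Choose a pointed simplicial $G$-set $X$ with $|X|=S^{n\rho}$. The simplicial $RG$-module $R\{SP^\infty X\}$ is $\Sym(R\{X\})/(*-1)$. The elements $x-*$ identify it, equivariantly and simplicially, with the symmetric algebra on $R\{X\}/R\{*\}$. This gives the equivariant form of Steenrod's splitting:
\[
R[SP^\infty(S^{n\rho})_+]\simeq\bigoplus_{m\ge0}R[\SP^m(S^{n\rho})].
\]
Now apply Corollary \ref{cor:regular} to $M=n\rho-1$, for which $\Sigma M^+=S^{n\rho}$.
\end{proof}

\begin{remark}
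As $n$ grows, the spaces $C_m(n\rho-1)$ exhaust the equivariant classifying space $B_G\Sigma_m$ \cite{GM}. So Corollary \ref{cor:regular} expresses each group $H^G_\alpha(B_G\Sigma_m;\uR)$, for any finite $G$, as a colimit over even $n$ of the groups $\tH_G^{mn\rho-\alpha}(\SP^m(S^{n\rho});\uR)$.
\end{remark}

\begin{thebibliography}{BCM93}

\bibitem[BW18]{BW} M. Behrens and D. Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[BQV23]{BQV} E. Belmont, J.\,D. Quigley and C. Vogeli, \emph{Bredon homological stability for configuration spaces of $G$-manifolds}, arXiv:2311.02459.

\bibitem[BZ23]{BZ} P. Bhattacharya and F. Zou, \emph{Equivariant orientation of vector bundles over disconnected base spaces}, arXiv:2303.10259.

\bibitem[BCM93]{BCM} C.-F. B\"odigheimer, F. Cohen and R.\,J. Milgram, \emph{Truncated symmetric products and configuration spaces}, Math. Z. 214 (1993).

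\bibitem[BCT89]{BCT} C.-F. B\"odigheimer, F. Cohen and L. Taylor, \emph{On the homology of configuration spaces}, Topology 28 (1989).

\bibitem[BK90]{BK} A. Bondal and M. Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990).

\bibitem[Bro85]{Bro} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985).

\bibitem[CW16]{CW} S. Costenoble and S. Waner, \emph{Equivariant ordinary homology and cohomology}, Lecture Notes in Math. 2178, Springer, 2016.

\bibitem[Dol58]{Dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).

\bibitem[DP61]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

\bibitem[dS03]{dS} P. dos Santos, \emph{A note on the equivariant Dold--Thom theorem}, J. Pure Appl. Algebra 183 (2003).

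\bibitem[DH24]{DH} D. Dugger and C. Hazel, \emph{$RO(G)$-graded Bredon cohomology of Euclidean configuration spaces}, arXiv:2401.04826.

\bibitem[Fuh25]{Fuh} Y. Fuhrmann, \emph{Modular fixed points in equivariant homotopy theory}, arXiv:2506.21413.

\bibitem[GM17]{GM} B. Guillou and J.\,P. May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Hil17]{Hill} M. Hill, \emph{On the algebras over equivariant little disks}, arXiv:1709.02005.

\bibitem[Ill78]{Ill} S. Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978).

\bibitem[Kal08]{Kal} S. Kallel, \emph{Symmetric products, duality and homological dimension of configuration spaces}, Geom. Topol. Monogr. 13 (2008).

\bibitem[Knu17]{Knu} B. Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017).

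\bibitem[LMS86]{LMS} L.\,G. Lewis, J.\,P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[LF97]{LF} P. Lima-Filho, \emph{On the equivariant homotopy of free abelian groups on $G$-spaces and $G$-spectra}, Math. Z. 224 (1997).

\bibitem[Nak60]{Nak} M. Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960).

\bibitem[RW23]{RW} O. Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q.\,P. Ho, arXiv:2306.02345.

\bibitem[Wil19]{Wil} D. Wilson, \emph{$C_2$-equivariant homology operations: results and formulas}, preprint, 2019.

\bibitem[Zen17]{Zeng} M. Zeng, \emph{Equivariant Eilenberg--Mac Lane spectra in cyclic $p$-groups}, arXiv:1710.01769.

\end{thebibliography}

\end{document}
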